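\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\vO}{\mathcal{O}}
\newcommand{\Amp}{\mathcal{A}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Vol}{\mathrm{Vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the Burgess-like subconvex bound for $\GL_2\times\GL_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a number field $F$ and a unitary cuspidal representation $\pi$ of $\GL_2(\A_F)$. We give a short proof of H.~Wu's bound $L(1/2,\pi\otimes\chi)\ll Q^{\frac12-\frac18(1-2\theta)+\epsilon}$ for all Hecke characters $\chi$ of analytic conductor $Q$, where $\theta$ is an admissible exponent towards the Ramanujan-Petersson conjecture. By positivity, the amplified test vector is majorized pointwise by an average over a ball. This average is controlled by the norm of one spherical Hecke operator.
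\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Statement of the Main Result}

Let $F$ be a number field with adele ring $\A$. Cuspidal representations and Hecke characters are always taken to be unitary. If $\pi$ is a fixed cuspidal representation of $\GL_2(\A)$ and $\chi$ is a Hecke character of analytic conductor $Q$, the convexity bound reads $L(1/2,\pi\otimes\chi)\ll Q^{1/2+\epsilon}$. Michel and Venkatesh \cite{MV} lowered the exponent by an unspecified amount, and Wu \cite{Wu} obtained the following explicit saving. Our purpose is to prove his theorem by a simpler argument.

\begin{theorem}\label{Main}
Let $\theta\in[0,1/2]$ be an upper bound for the parameters of the complementary series which occur as local components of cuspidal representations of $\GL_2(\A)$. Let $\pi$ be a cuspidal representation of $\GL_2(\A)$ and $\chi$ a Hecke character of analytic conductor $Q$. Then, for every $\epsilon>0$,
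$$ L(1/2,\pi\otimes\chi)\ll_{F,\pi,\epsilon}Q^{1/2-\delta+\epsilon},\qquad \delta=\frac{1-2\theta}{8}. $$
\end{theorem}

\begin{remark}
Nothing is assumed about the central character of $\pi$, the archimedean components, or common ramification of $\pi$ and $\chi$. One may take $\theta=7/64$ by \cite{KS,BB}.
\end{remark}

\begin{remark}
In the level aspect this exponent is due to Blomer, Harcos and Michel \cite{BHM} over $\Q$ and to Blomer and Harcos \cite{BH10} over totally real fields. Maga \cite{Ma} extended the latter proof to all number fields. These works rest on shifted convolution sums. The stronger saving $\delta=1/8$ is known over $\Q$ in the level aspect \cite{BH08}, with simpler proofs by delta methods in special cases \cite{Mu,AHLS}. Yang \cite{Y} has obtained $\delta=1/8$ in general, using a regularized relative trace formula, microlocal test functions and square-root cancellation in character sums. Our argument does not remove $\theta$.
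\end{remark}

\begin{remark}
The proof in \cite{Wu} expands the square of the amplified vector pointwise in cusp forms and Eisenstein series, and estimates the period of each term. This calls for Weyl's law, a fourth moment bound for $L$-functions, and a detailed study of Whittaker functions and matrix coefficients. None of these is needed here. Nor do we use a trace formula, a delta method, stationary phase, or any estimate of a character sum. The results we quote are the four classical ones in Section \ref{Facts}. The ideas we borrow are credited in Remark \ref{Credit}.
\end{remark}

\subsection{Plan of the Paper}

Section 2 fixes notation and states the quoted results. Section 3 explains the idea and deduces Theorem \ref{Main} from five lemmas. The first of them is local and is proved in Section 4, together with a bound for spherical operators. The other four are proved in Section 5.

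\section{Some Preliminaries}

\subsection{Notations and Conventions}

Implied constants may depend on $F,\pi,\theta,\epsilon$, but never on $\chi$. The value of $\epsilon$ may change from line to line.

For a place $v$, let $|\cdot|_v$ be the module of $F_v$. The idelic norm is $|\cdot|$, with kernel $\A^{(1)}$. For $v<\infty$ we write $\vO_v,\varpi_v,q_v$ for the ring of integers, a uniformizer (also viewed as an idele) and the size of the residue field. Let $\psi=\prod_v\psi_v$ be the standard character of $F\backslash\A$, and let $\varpi_v^{-d_v}\vO_v$ be the largest fractional ideal on which $\psi_v$ is trivial, so that $d_v\geq0$. We give $F_v$ the self-dual measure and put
$$ \widehat b(y)=\int_{F_v}b(x)\psi_v(xy)\,dx. $$
The measure $d^\times y$ is $dy/|y|_v$ for $v\mid\infty$, and gives $\vO_v^\times$ mass $1$ for $v<\infty$.

We have $Q=\prod_vC(\chi_v)$. For $v<\infty$, $C(\chi_v)=q_v^{c(\chi_v)}$, where $c(\chi_v)$ is the exponent of the conductor. For $v\mid\infty$, write $\chi_v(ru)=r^{i\tau}u^m$ for $r>0$ and $|u|_v=1$, with $m\in\{0,1\}$ if $v$ is real. Then
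\begin{equation}\label{ArchCond}
C(\chi_v)\asymp(1+|m|+|\tau|)^{[F_v:\R]}.
\end{equation}
Let $S_0$ consist of the infinite places and the finite places where $d_v>0$ or $\pi_v$ is ramified. Let $S$ consist of $S_0$ and the places where $\chi$ is ramified, and put $F_S=\prod_{v\in S}F_v$. By the divisor bound, for every fixed $c\geq1$,
\begin{equation}\label{Divisor}
c^{\#S}\ll_{c} Q^\epsilon.
\end{equation}

Let $G=\PGL_2$, $G_v=G(F_v)$, $G_S=\prod_{v\in S}G_v$ and $X=G(F)\backslash G(\A)$. If $f_1,f_2\in\pi$, then $f_1\overline{f_2}$ is a function on $X$. Put
$$ n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix}. $$
Let $K_v\subset G_v$ be the image of ${\rm O}(2)$, ${\rm U}(2)$ or $\GL_2(\vO_v)$, with probability measure $dk$. In the coordinates $n(x)a(y)k$, the Haar measure of $G_v$ is $|y|_v^{-1}dx\,d^\times y\,dk$. It gives $K_v$ mass $1$ for $v\notin S_0$. A complementary series of parameter $\nu\in(0,1/2)$ is a unitary twist of the induced representation $\pi(|\cdot|_v^{\nu},|\cdot|_v^{-\nu})$.

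For $g\in K_va(t)K_v$ put $\|g\|_v=\max(|t|_v,|t|_v^{-1})$. This is the square of the operator norm of $g$ divided by its determinant, both measured with $|\cdot|_v$. Hence
\begin{equation}\label{Norm}
\|gh\|_v\leq\|g\|_v\|h\|_v,\qquad \|g^{-1}\|_v=\|g\|_v,\qquad \left|\frac{g_{ij}g_{kl}}{\det g}\right|_v\leq\|g\|_v,
\end{equation}
and $\|n(x)\|_v\leq16$ when $|x|_v\leq1$. Define
$$ B_v(R)=\{g\in G_v:\|g\|_v\leq R\},\qquad \Omega=\prod_{v\mid\infty}B_v(2)\times\prod_{v\in S,\,v<\infty}K_v\subset G_S. $$
The volume of $\Omega$ is positive and does not depend on $\chi$.

\subsection{Four Classical Facts}\label{Facts}

\noindent\textbf{(A) Hecke's integral} (\cite{JL}; see \cite{C} for smooth vectors). A smooth vector $\phi\in\pi$ is a bounded function, and
$$ Z(s,\phi)=\int_{F^\times\backslash\A^\times}\phi(a(y))\chi(y)|y|^s\,d^\times y $$
converges absolutely for all $s\in\C$. If $\phi$ is a pure tensor with components $W_v$ in the Kirillov models, then for $\Re s$ large
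$$ Z(s,\phi)=\prod_v\int_{F_v^\times}W_v(y)\chi_v(y)|y|_v^s\,d^\times y. $$
If $v\notin S$ and $W_v$ is spherical with $W_v(1)=1$, the factor at $v$ is $L(1/2+s,\pi_v\otimes\chi_v)$. In the Kirillov model, $n(x)$ acts as multiplication by $\psi_v(xy)$. Every function in $C_c^\infty(F_v^\times)$ is a smooth vector of this model (\cite{JL} for $v<\infty$; \cite{J,Ke} for $v\mid\infty$).

\medskip
\noindent\textbf{(B) The convexity bound} (see \cite[Chapter 5]{IK}). For $0\leq\Re s\leq1$,
$$ L(s,\pi\otimes\chi)\ll(1+|s|)^{O(1)}Q^{1-\Re s+\epsilon}. $$

\medskip
\noindent\textbf{(C) Averages over primes.} For large $E$, the number of finite places with $E\leq q_v\leq2E$ is $\asymp E/\log E$, by the prime ideal theorem. For $v\notin S_0$ let $\lambda_v$ be the sum of the Satake parameters of $\pi_v$. The Rankin-Selberg series of $\pi\times\bar\pi$ converges for $\Re s>1$ \cite{JS}, so $\sum_{q_v\leq 2E}|\lambda_v|^2\ll E^{1+\epsilon}$. Therefore $\sum_{q_v\leq2E}|\lambda_v|\ll E^{1+\epsilon}$.

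\medskip
\noindent\textbf{(D) The $L^2$-spectrum} \cite{GJ}. Let $\Pi$ be the orthogonal projection of $L^2(X)$ onto the closed span of the functions $\eta\circ\det$, where $\eta$ runs over the Hecke characters with $\eta^2=1$. As a representation of $G(\A)$, $\ker\Pi$ is the direct sum of the cuspidal representations and a direct integral of representations induced from unitary characters. Every local component of these is tempered, or is a complementary series of parameter at most $\theta$.

\section{Outline of the Proof}

We first describe the idea informally, for $F=\Q$, a form $f$ of level one and a Dirichlet character $\chi$ modulo $Q$. The value of the twist of $f$ at $iy/Q$ is a linear combination of the numbers $f((j+iy)/Q)$, $j \bmod Q$, whose coefficients have $\ell^2$-norm at most $1$. By Cauchy-Schwarz and positivity, its square is at most the sum of $|f|^2$ over the whole Hecke orbit of $iy$.

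We apply this to an amplified form $f'$, an average of the forms $f(pz/p')$ over primes $p,p'\asymp E$ with suitable phases. The mean value of $|f'|^2$ is about $E^{-2}$, so it contributes $QE^{-2}$. On functions of mean zero the Hecke operator has norm about $Q^{1/2+\theta}$. Each term of $|f'|^2$ lives on a cover of degree about $E^4$, where passing from an $L^2$-bound to a pointwise bound costs $E^2$. The cusps $0$ and $\infty$ of this cover have width about $E^2$, so there is no further loss for $E^{-2}\leq y\leq E^2$. This is exactly the range of $y$ that the convexity bound leaves to be treated. Balancing $QE^{-2}$ against $E^2Q^{1/2+\theta}$ gives $E=Q^\delta$.

We now begin the proof. By (B) we may assume that $\theta<1/2$ and that $Q$ is large. For a smooth vector $\phi\in\pi$ and a compactly supported $b\in L^2(F_S)$, define the smooth vector
$$ b*\phi=\int_{F_S}b(x)\,n(x).\phi\,dx. $$

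\begin{lemma}\label{Local}
There is a smooth vector $\varphi_0\in\pi$, independent of $\chi$ and spherical outside $S_0$, with the following property. For every $\chi$ there are $T\in F_S^\times$ and $b\in L^2(F_S)$ such that:
\begin{itemize}
\item[(1)] $|T_v|_v\geq1$ for all $v\in S$, and $|T|\asymp Q$;
\item[(2)] $\|b\|_2\ll1$, and $b$ is supported in $\mathcal N=\{x\in F_S:|x_v|_v\leq|T_v|_v\text{ for all }v\in S\}$;
\item[(3)] $Z(s,b*\varphi_0)=w(s)L(1/2+s,\pi\otimes\chi)$, where $|w(0)|\gg1$ and $w(s)\ll1$ for $|\Re s|\leq1/2$.
\end{itemize}
\end{lemma}

Put $E=Q^\delta$, $I_E=\{v\notin S:E\leq q_v\leq2E\}$ and $M=\#I_E$. Since $\#S\ll\log Q$, we have $M\asymp E/\log E$ by (C). Define the amplifier and the test vector by
$$ \Amp\phi=\frac1{M^2}\sum_{v,v'\in I_E}\chi\Big(\frac{\varpi_v}{\varpi_{v'}}\Big)\,a\Big(\frac{\varpi_v}{\varpi_{v'}}\Big).\phi,\qquad \varphi=b*\Amp\varphi_0. $$
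The operator $\Amp$ commutes with $\GL_2(F_S)$. A change of variables in each term therefore gives
\begin{equation}\label{Amplified}
Z(s,\varphi)=\Big(\frac1{M^2}\sum_{v,v'\in I_E}(q_v/q_{v'})^s\Big)\,w(s)\,L(1/2+s,\pi\otimes\chi).
\end{equation}
In particular $L(1/2,\pi\otimes\chi)\ll|Z(0,\varphi)|$. Let
$$ Y=\{y\in\A^\times:(2E^2)^{-1}\leq|y|\leq2E^2\}. $$

\begin{lemma}\label{Trunc}
We have
$$ Z(0,\varphi)\ll Q^{1/2+\epsilon}E^{-1}+Q^\epsilon\sup_{y\in Y}|\varphi(a(y/T))|. $$
\end{lemma}

To bound $\varphi$ pointwise, we introduce the ball $B=\prod_{v\in S}B_v(64|T_v|_v)$. For a continuous function $\Phi$ on $X$ and $y\in\A^\times$, put
$$ \Hk\Phi(g)=\int_B\Phi(gh)\,dh,\qquad \ell_y(\Phi)=\int_\Omega\Hk\Phi(a(y)u)\,du. $$

\begin{lemma}\label{Thick}
There is a finite set $\mathcal D$ of smooth vectors of $\pi$, independent of $\chi$ and spherical outside $S_0$, such that for all $y\in\A^\times$
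$$ |\varphi(a(y/T))|^2\ll\sum_{f\in\mathcal D}\ell_y(|\Amp f|^2). $$
\end{lemma}

We split $|\Amp f|^2$ into two pieces with the projection $\Pi$ of (D).

\begin{lemma}\label{Const}
For $f\in\mathcal D$ and $y\in Y$ we have $\ell_y\big(\Pi|\Amp f|^2\big)\ll Q^{1+\epsilon}E^{-2}$.
\end{lemma}

\begin{lemma}\label{Gen}
For $f\in\mathcal D$ and $y\in Y$ we have $\ell_y\big((1-\Pi)|\Amp f|^2\big)\ll Q^{1/2+\theta+\epsilon}E^2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Main}]
Since $E^4=Q^{1/2-\theta}$, the bounds in Lemmas \ref{Const} and \ref{Gen} coincide. Lemma \ref{Thick} then gives $\varphi(a(y/T))\ll Q^{1/2+\epsilon}E^{-1}$ for $y\in Y$. By \eqref{Amplified} and Lemma \ref{Trunc},
$$ L(1/2,\pi\otimes\chi)\ll Q^{1/2+\epsilon}E^{-1}=Q^{1/2-\delta+\epsilon}. $$
\end{proof}

\begin{remark}\label{Credit}
The closest earlier arguments are those of Venkatesh \cite[\S6]{V}, Michel and Venkatesh \cite[\S5.1]{MV}, and Wu \cite{Wu}. We take from them the use of Hecke's integral, the amplifier and the truncation. Their unipotent translation of the test vector goes back to Sarnak \cite{Sa}. Venkatesh already observed that the relevant points nearly form a Hecke orbit. Expanding $\chi$ in additive characters and then using positivity is the opening step of Duke, Friedlander and Iwaniec \cite{DFI}. Thickening a horocycle is an idea of Margulis (see \cite{EM}), and Bernstein and Reznikov \cite{BR} smooth a positive Hermitian form in a similar way. Pointwise bounds for Hecke averages are deduced from operator norms in \cite{COU}.

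What we add is the order of the steps and the count in Lemma \ref{Count}. We enlarge the horocycle to a ball \emph{before} opening the amplifier, while the integrand is still non-negative, so that only a spherical operator remains. Lemma \ref{Count} then does the work of the moment estimate in \cite{Wu}, with no loss in the exponent.
\end{remark}

\section{Choice of $\varphi_0$ and Local Estimation}

We specify $\varphi_0$ by its components $W_v$ in the Kirillov models:
\begin{itemize}
\item for $v\notin S_0$, $W_v$ is spherical and $W_v(1)=1$;
\item for finite $v\in S_0$, $W_v=1_{\vO_v^\times}$;
\item for $v\mid\infty$, $W_v\in C_c^\infty(F_v^\times)$ is a fixed real function with $\int W_v^2\,d^\times y=1$.
\end{itemize}
We shall take $b=\prod_{v\in S}b_v$. The component of $b*\varphi_0$ at $v\in S$ is then $\widehat{b_v}W_v$, with local integral
$$ Z_v(s)=\int_{F_v^\times}\widehat{b_v}(y)W_v(y)\chi_v(y)|y|_v^s\,d^\times y. $$
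We choose $\widehat{b_v}$ so as to cancel the oscillation of $\chi_v$.

\subsection{Archimedean Places}

In this subsection $|x|$ is the usual absolute value, and $L^2$-norms refer to $dx$. With $m,\tau$ as in \eqref{ArchCond}, let $T_v=\Lambda(1+|m|+|\tau|)$ for a constant $\Lambda\geq1$. Write $\overline{\chi_v}W_v=\widehat k$ with $k$ a Schwartz function, and let $b_v=k\cdot1_{|x|\leq T_v}$. By Plancherel's formula, $\|b_v\|_2\leq\|W_v\|_2\ll1$ and
$$ \|\widehat{b_v}-\overline{\chi_v}W_v\|_2=\|b_v-k\|_2\leq T_v^{-1}\|xk\|_2\ll T_v^{-1}\|\nabla(\overline{\chi_v}W_v)\|_2\ll\Lambda^{-1}. $$
Since $W_v$ has fixed compact support in $F_v^\times$, the function $Z_v$ is entire, and Cauchy-Schwarz gives
$$ Z_v(s)\ll1\quad(|\Re s|\leq1/2),\qquad Z_v(0)=1+O(\Lambda^{-1}). $$
We fix $\Lambda$, independently of $\chi$, so that $|Z_v(0)|\geq1/2$. Then $|T_v|_v\asymp C(\chi_v)$.

\subsection{Non-Archimedean Places}

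For finite $v\in S$, put $r_v=\max(1,c(\chi_v))$ and $T_v=\varpi_v^{-r_v-d_v}$. Define $b_v$ by $\widehat{b_v}=\overline{\chi_v}1_{\vO_v^\times}$. This function is invariant under translation by $\varpi_v^{r_v}\vO_v$, so $b_v$ is supported in $T_v\vO_v$. Plancherel's formula gives $\|b_v\|_2\leq1$. Since $W_v=1$ on $\vO_v^\times$, we have $Z_v(s)=1$.

\begin{proof}[Proof of Lemma \ref{Local}]
We have $|T_v|_v=C(\chi_v)$ for $v\in S\setminus S_0$ and $|T_v|_v\asymp C(\chi_v)$ for $v\in S_0$. This gives (1), and (2) has been checked at each place. For $v\in S\setminus S_0$ we have $L(s,\pi_v\otimes\chi_v)=1$, because $\pi_v$ is unramified and $\chi_v$ is ramified. By (A) and analytic continuation, the identity in (3) holds with
$$ w(s)=\prod_{v\mid\infty}Z_v(s)\prod_{v\in S_0,\,v<\infty}L(1/2+s,\pi_v\otimes\chi_v)^{-1}. $$
The second product consists of a bounded number of factors $1-\alpha q_v^{-1/2-s}$ with $|\alpha|\leq q_v^\theta$. As $\theta<1/2$, both estimates for $w$ follow.
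\end{proof}

\subsection{A Calculation for Spherical Representations}

\begin{lemma}\label{Sph}
Let $v$ be any place and $R\geq2$. Let $\sigma$ be an irreducible unitary representation of $G_v$ which is tempered or is a complementary series of parameter at most $\theta$. Then, with absolute implied constants,
$$ \Big\|\int_{B_v(R)}\sigma(h)\,dh\Big\|\ll R^{1/2+\theta}\log R,\qquad \Vol(B_v(R))\ll R\log R. $$
\end{lemma}

\begin{proof}
The ball is bi-$K_v$-invariant, so the operator vanishes on the orthogonal complement of the $K_v$-fixed vectors. We may thus assume that $\sigma$ is spherical. Then $\sigma=\pi(|\cdot|_v^\nu,|\cdot|_v^{-\nu})$ with $|\Re\nu|\leq\theta$, and its fixed line is spanned by $e_\nu(n(x)a(y)k)=|y|_v^{1/2+\nu}$. Evaluating at the identity, we see that the operator acts on this line by the scalar $\int_{B_v(R)}e_\nu$.

If $n(x)a(y)\in B_v(R)$, then \eqref{Norm} gives $R^{-1}\leq|y|_v\leq R$ and $|x|_v\leq(R|y|_v)^{1/2}$. Integrating first in $x$, we find
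$$ \int_{B_v(R)}|e_\nu(h)|\,dh\ll R^{1/2}\int_{R^{-1}\leq|y|_v\leq R}|y|_v^{\Re\nu}\,d^\times y\ll R^{1/2+|\Re\nu|}\log R. $$
This proves the first bound. The same calculation with $\nu=-1/2$ proves the second.
\end{proof}

\begin{corollary}\label{Gap}
We have $\Vol(B)\ll Q^{1+\epsilon}$, and $\|\Hk\Phi\|_2\ll Q^{1/2+\theta+\epsilon}\|\Phi\|_2$ for all $\Phi\in\ker\Pi$.
\end{corollary}

\begin{proof}
On each representation in the decomposition (D) of $\ker\Pi$, the operator $\Hk$ is the tensor product over $v\in S$ of the operators of Lemma \ref{Sph}, with $R=64|T_v|_v$. We multiply the local bounds, using $\log R\ll R^\epsilon$, $|T|\asymp Q$ and \eqref{Divisor}. The volume is bounded in the same way.
\end{proof}

\section{Global Estimation}

\subsection{Truncation}

We prove Lemma \ref{Trunc}. Fix a smooth function $\rho$ supported in $[1/2,2]$ whose Mellin transform $\widetilde\rho(s)=\int_0^\infty\rho(t)t^{s-1}dt$ satisfies $\widetilde\rho(0)=1$. Then
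$$ Z(0,\varphi)=\int_0^\infty P(t)\,\frac{dt}t,\qquad P(t)=\int_{F^\times\backslash\A^\times}\varphi(a(y))\chi(y)\,\rho\Big(\frac{|yT|}t\Big)\,d^\times y. $$
Since $F^\times\backslash\A^{(1)}$ has finite volume, the range $E^{-2}\leq t\leq E^2$ contributes $\ll(\log E)\sup_{y\in Y}|\varphi(a(y/T))|$. For the remaining $t$ we use Mellin inversion:
$$ P(t)=\int_{\Re s=\pm1/2}\widetilde\rho(-s)\Big(\frac{|T|}t\Big)^sZ(s,\varphi)\,\frac{ds}{2\pi i}. $$
By \eqref{Amplified} and (B), $Z(s,\varphi)\ll(1+|s|)^{O(1)}Q^{1/2-\Re s+\epsilon}$ on both lines. As $\widetilde\rho$ decays rapidly and $|T|\asymp Q$, we get
$$ P(t)\ll Q^{1/2+\epsilon}\min(t,t^{-1})^{1/2}. $$
Hence the $t$ outside $[E^{-2},E^2]$ contribute $\ll Q^{1/2+\epsilon}E^{-1}$. \qed

\subsection{Passage from the Horocycle to the Ball}

We prove Lemma \ref{Thick}. Let $\mathcal D$ be the set of vectors $D.\varphi_0$, where $D$ runs over the monomials of degree at most $3[F:\Q]$ in a fixed basis of the real Lie algebra $\prod_{v\mid\infty}\mathfrak{sl}_2(F_v)$. For all $g$ we have
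\begin{equation}\label{Sobolev}
|\Amp\varphi_0(g)|^2\ll\sum_{f\in\mathcal D}\int_\Omega|\Amp f(gu)|^2\,du.
\end{equation}
Indeed, with only the archimedean part of $\Omega$, this is the usual Sobolev inequality for $u\mapsto\Amp\varphi_0(gu)$ on a fixed neighborhood of $1$ in $\prod_{v\mid\infty}{\rm SL}_2(F_v)$, because each $D$ commutes with $\Amp$. The finite part of $\Omega$ may be included because the functions $|\Amp f|$ are invariant under a subgroup of bounded index in it.

By Cauchy-Schwarz, Lemma \ref{Local}(2) and \eqref{Sobolev},
$$ |\varphi(g)|^2\ll\int_{\mathcal N}|\Amp\varphi_0(gn(x))|^2\,dx\ll\sum_{f\in\mathcal D}\int_{G_S}|\Amp f(gh)|^2\,m(h)\,dh, $$
where $m(h)=\Vol\{x\in\mathcal N:h\in n(x)\Omega\}$. If $x,x'$ both lie in this last set, then $n(x-x')\in\Omega\Omega^{-1}$. Thus $x-x'$ is bounded at the infinite places and integral at the finite ones, and so $m(h)\ll1$. Taking $g=a(y/T)$ we obtain
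\begin{equation}\label{Tube}
|\varphi(a(y/T))|^2\ll\sum_{f\in\mathcal D}\int_{B'}|\Amp f(a(y)h)|^2\,dh,\qquad B'=a(T)^{-1}n(\mathcal N)\Omega.
\end{equation}
An element of $B'$ has the form $h=n(x/T)a(T)^{-1}u'$ with $x\in\mathcal N$ and $u'\in\Omega$. For any $u\in\Omega$ and $v\in S$, \eqref{Norm} gives
$$ \|u^{-1}h\|_v\leq2\cdot16\cdot|T_v|_v\cdot2. $$
Hence $B'\subset uB$. By positivity, the integral in \eqref{Tube} is at most $\Hk(|\Amp f|^2)(a(y)u)$. It remains to average over $u\in\Omega$. \qed

\subsection{Estimation of the One-Dimensional Contribution}

We prove Lemma \ref{Const}. Opening the square gives
\begin{equation}\label{Open}
|\Amp f|^2=\frac1{M^4}\sum_{\mathbf v\in I_E^4}c_{\mathbf v}\Phi_{\mathbf v},\qquad \Phi_{\mathbf v}=a\Big(\frac{\varpi_{v_1}}{\varpi_{v_2}}\Big).f\cdot\overline{a\Big(\frac{\varpi_{v_3}}{\varpi_{v_4}}\Big).f},\qquad|c_{\mathbf v}|=1.
\end{equation}
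Each $\Phi_{\mathbf v}$ is invariant under $a(\vO_v^\times)$ for all $v\notin S_0$. It is therefore orthogonal to $\eta\circ\det$ unless $\eta$ is unramified outside $S_0$. There are only finitely many such $\eta$ with $\eta^2=1$. Hence $\Pi|\Amp f|^2\ll\int_X|\Amp f|^2$ pointwise, and by Corollary \ref{Gap}
$$ \ell_y\big(\Pi|\Amp f|^2\big)\ll\Vol(B)\,\|\Amp f\|_2^2\ll Q^{1+\epsilon}\|\Amp f\|_2^2. $$

It remains to show that $\|\Amp f\|_2^2\ll E^{-2+\epsilon}$. As $f$ is spherical at the places of $I_E$, the integral $\int_X\Phi_{\mathbf v}$ equals $\|f\|_2^2$ times a product of matrix coefficients of spherical unit vectors, one for each place occurring in $\mathbf v$. Every factor has modulus at most $1$. If $v$ occurs exactly once, its factor has modulus
$$ \frac{q_v^{1/2}|\lambda_v|}{q_v+1}\leq E^{-1/2}|\lambda_v|, $$
because the Hecke operator attached to $a(\varpi_v)$ has degree $q_v+1$ and eigenvalue $q_v^{1/2}\lambda_v$. Consider the $\mathbf v$ in which $j$ places occur once and $k$ places occur more than once, so that $j+2k\leq4$. By (C), their contribution to $\sum_{\mathbf v}|\int_X\Phi_{\mathbf v}|$ is
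$$ \ll\Big(E^{-1/2}\sum_{v\in I_E}|\lambda_v|\Big)^jM^k\ll E^{j/2+k+\epsilon}\leq E^{2+\epsilon}. $$
Dividing by $M^4\gg E^{4-\epsilon}$ completes the proof. \qed

\subsection{Estimation of the Cuspidal and Eisenstein Contributions}

We prove Lemma \ref{Gen}. Fix $\mathbf v\in I_E^4$, and put $\beta=\varpi_{v_1}\varpi_{v_3}$ and $\beta'=\varpi_{v_2}\varpi_{v_4}$. Let $J$ be the image in $G(\A)$ of the group
$$ \prod_{v\notin S}\big\{k\in\GL_2(\vO_v):k_{12}\in\beta_v\vO_v,\ k_{21}\in\beta'_v\vO_v\big\}. $$
This group fixes both translates of $f$ in \eqref{Open}, so $\Phi_{\mathbf v}$ is $J$-invariant. Moreover $a(\beta)^{-1}Ja(\beta)$ is the Hecke congruence subgroup of level $\beta\beta'$ in $\prod_{v\notin S}K_v$. Whether or not the $v_i$ are distinct, it follows that
\begin{equation}\label{VolJ}
\Vol(J)\geq\prod_{i=1}^4(q_{v_i}+1)^{-1}\gg E^{-4}.
\end{equation}

\begin{lemma}\label{Count}
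If $y\in Y$ and $\Psi\in L^2(X)$ is continuous and $J$-invariant, then
$$ \int_\Omega|\Psi(a(y)u)|^2\,du\ll E^4\|\Psi\|_2^2. $$
\end{lemma}

\begin{proof}
The left side equals $\Vol(J)^{-1}\int_{a(y)\Omega J}|\Psi|^2$. By \eqref{VolJ}, it suffices to show that the fibers of the map $a(y)\Omega J\to X$ have $O(1)$ elements. Two points of a fiber differ on the left by an element
$$ \gamma\in G(F)\cap a(y)\,\Omega\Omega^{-1}J\,a(y)^{-1}, $$
so we count such $\gamma$. Conjugation by $a(y)$ multiplies the upper right entry by $y$ and the lower left entry by $y^{-1}$. Accordingly, put
$$ z_{11}=z_{22}=1,\qquad z_{12}=y\beta,\qquad z_{21}=y^{-1}\beta'. $$
Since $|\beta|,|\beta'|\leq E^{-2}$ and $y\in Y$, these ideles have norm at most $2$. Let $\mathcal C\subset\A$ be the compact set given by $|x_v|_v\leq4$ for $v\mid\infty$ and $|x_v|_v\leq1$ for $v<\infty$. By \eqref{Norm} at the places of $S$, and by the definition of $J$ at the other places,
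$$ \frac{\gamma_{ij}\gamma_{kl}}{\det\gamma}\in F\cap z_{ij}z_{kl}\,\mathcal C\qquad\text{for all }i,j,k,l. $$
These numbers determine $\gamma\in\PGL_2(F)$. So we need only check that $\#(F\cap z\mathcal C)\ll1$ for ideles $z$ with $|z|\leq4$.

As $F^\times\backslash\A^{(1)}$ is compact, we can write $z=\xi z_0t$, where $\xi\in F^\times$, $z_0$ lies in a fixed compact set of ideles, and $t\in(0,4]$ is embedded diagonally at the infinite places. Then $\xi^{-1}(F\cap z\mathcal C)=F\cap z_0t\,\mathcal C$ lies in a fixed compact subset of $\A$. Such a subset contains finitely many elements of $F$.
\end{proof}

The operators $\Hk$ and $\Pi$ commute with $J$, so Lemma \ref{Count} applies to $\Psi=\Hk(1-\Pi)\Phi_{\mathbf v}$. Together with Cauchy-Schwarz and Corollary \ref{Gap}, it gives
$$ \ell_y\big((1-\Pi)\Phi_{\mathbf v}\big)\ll E^2\,\|\Hk(1-\Pi)\Phi_{\mathbf v}\|_2\ll E^2Q^{1/2+\theta+\epsilon}\|\Phi_{\mathbf v}\|_2. $$
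Finally $\|\Phi_{\mathbf v}\|_2\ll\sup|f|^2\ll1$. Averaging over $\mathbf v$ as in \eqref{Open} proves Lemma \ref{Gen}, and completes the proof of Theorem \ref{Main}. \qed

\end{document}
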